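\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathord{{\rm d}}}}
\def\ii{{\rm i}}
\def\cC{{\mathcal C}}\def\cE{{\mathcal E}}\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\mB{{\mathbb B}}\def\mH{{\mathbb H}}\def\mR{{\mathbb R}}
\def\mX{{\mathbb X}}\def\mY{{\mathbb Y}}\def\mZ{{\mathbb Z}}
\def\sA{{\mathscr A}}
\def\geq{\geqslant}\def\leq{\leqslant}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[$L^p$-solvability with singular measures and discontinuous kernels]
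{$L^p$-solvability of nonlocal parabolic equations with singular L\'evy measures
and discontinuous kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove maximal $L^q(L^p)$-regularity for nonlocal parabolic equations with a general L\'evy
measure of order $\alpha$ and a kernel whose mean oscillation in space satisfies a small Carleson
condition. The Carleson condition is optimal among local moduli of continuity. Its smallness cannot
be dropped, even for uniformly continuous kernels, and the same example shows that uniform
continuity does not give uniqueness for the martingale problem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in(0,2)$. We study the Cauchy problem
\begin{equation}\label{PDE}
\p_tu=\cL^a_tu+b\cdot\nabla u+f\quad\text{in }(0,1)\times\mR^d,\qquad u(0)=\varphi,
\end{equation}
for the nonlocal operator
\begin{equation}\label{Op}
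\cL^a_tu(x):=\int_{\mR^d}\cJ_u(x,y)\,a(t,x,y)\,\nu_t(\dif y),\qquad
\cJ_u(x,y):=u(x+y)-u(x)-y^{(\alpha)}\cdot\nabla u(x).
\end{equation}
Here $y^{(\alpha)}:=(1_{\alpha>1}+1_{\alpha=1}1_{|y|\leq1})y$, and $\nu_t$ is a L\'evy measure of
order $\alpha$. The question is how much regularity of $a$ in $x$ an $L^p$-theory requires.

For kernels independent of $x$, the $L^p$-theory was developed by Dong-Kim \cite{DK} and Zhang
\cite{Zh1}, and for general time-dependent L\'evy measures by Dong-Ryu \cite{DR}. Zhang
\cite[Theorem 4.3]{Zh2} solved \eqref{PDE} when $\nu$ lies between two possibly singular stable
measures, $a(t,x,y)$ is Dini continuous at $y=0$, and $a(t,x,0)$ is Dini continuous in $x$.
For $\nu(\dif y)=|y|^{-d-\alpha}\dif y$, the continuity in $y$ can be dispensed with. This was done
by Mikulevicius-Pragarauskas \cite{MP} and Dong-Jung-Kim \cite{DJK1} for kernels that are H\"older
continuous in $x$, and by Ryu \cite{Ry} for elliptic equations with Dini continuous kernels. The
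strongest result of this kind is due to Dong-Jung-Kim \cite{DJK2}, who only need a modulus of
continuity $\omega$ with
\begin{equation}\label{sqD}
\int_0^1\omega(r)^2\frac{\dif r}{r}<\infty .
\end{equation}
Adapting a construction of C.~Liu, they also show that every regular modulus violating \eqref{sqD}
admits a kernel for which the operator is unbounded and the estimates fail (see also \cite{Ry}).

All these results impose continuity in $x$, and those that allow a singular measure together with
dependence on $x$ also impose continuity in $y$. Consider for example the cylindrical operator
\begin{equation}\label{Ex}
\sum_{i=1}^d\int_0^\infty\big[u(x+se_i)+u(x-se_i)-2u(x)\big]F_i(t,s,\vartheta(x))
\frac{\dif s}{s^{1+\alpha}},\qquad d\geq2,
\end{equation}
where the $F_i$ lie between two positive constants and are measurable in $(t,s)$ and Lipschitz in the
last variable. Suppose that $\vartheta$ only has the scale invariant regularity
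$\nabla\vartheta\in L^d$. Then the measure is singular and the kernel is continuous in none of its
variables, so none of the above results applies.

We replace the modulus of continuity by the mean oscillation $\Omega_a(t,x,r)$ of $a$ on the ball
$B_r(x)$, averaged over the jumps with most of the weight on $|y|\approx r$ (see \eqref{Om}), and we
replace \eqref{sqD} by a bound on the Carleson norm
\begin{equation}\label{Carl}
[a]_{\cC,r_0}:=\sup_{t,\,z,\,R\leq r_0}
\left(\fint_{B_R(z)}\int_0^R\Omega_a(t,x,r)^2\,\frac{\dif r}{r}\,\dif x\right)^{1/2}.
\end{equation}
Conditions of this form are familiar from the theory of elliptic measure \cite{FKP}.
Our results are the following.

\smallskip
(a) If $[a]_{\cC,r_0}$ is small for some $r_0>0$, then \eqref{PDE} has maximal
$L^q(L^p)$-regularity, where $p,q\in(1,\infty)$ are arbitrary (Theorem \ref{Main}). The measure only
has to satisfy $\nu_t(|y|>r)\leq\Lambda r^{-\alpha}$, and ellipticity is only required of the symbol.
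Finite sums of such kernels with VMO coefficients are allowed, and so is a VMO drift when $\alpha=1$.
This covers \eqref{Ex}. It contains the main theorem of \cite{Zh2}, without the restriction
$p\neq\frac{\alpha}{\alpha-1}$, and the unweighted solvability of the Cauchy problem obtained in
\cite{DJK2,DR}.

\smallskip
(b) A local modulus of continuity $\omega(x,r)$ guarantees the boundedness of the operator, or
solvability after multiplication by a small constant, if and only if
$\omega^2\,\dif x\,\dif r/r$ is a Carleson measure (Proposition \ref{Nec}).

\smallskip
(c) In (a), smallness cannot be replaced by finiteness, even for uniformly continuous kernels. We
construct a kernel arbitrarily close to $1$, with modulus $C|\log r|^{-1/2}$ and finite Carleson norm.
Its operator is bounded from $\mH^{\alpha,p}$ to $L^p$ for every $p$, and yet for some
$f\in C^\infty_c$ problem \eqref{PDE} has no strong solution for any $p,q$. Its martingale problem has
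more than one solution (Theorem \ref{Counter}). So the Stroock-Varadhan theorem \cite{SV} does not
extend to stable-like operators; for uniqueness under H\"older or Dini type assumptions see
\cite{BT,CZ,Ji}.

\smallskip
Statement (b) concerns classes of kernels, and we do not claim that \eqref{Carl} is necessary for each
individual kernel. Nor do we treat the spatial Muckenhoupt weights of \cite{DJK2,Ry}, which in
general are not admissible for singular measures \cite{DR}.

As in \cite{DJK2}, we split the kernel in the paradifferential manner of Bony \cite{Bo}. Two further
points have to be settled. A discontinuous kernel cannot be frozen on balls of a fixed size, so we
freeze it separately for each frequency and each point. And for singular measures the resulting heat
kernels are not controlled by the Hardy-Littlewood maximal function. Lemma \ref{Ker} supplies one
majorant for all of them.

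The plan is as follows. Section 2 contains the function spaces and some tools from harmonic analysis.
In Section 3 we decompose and bound the operator. In Section 4 we solve \eqref{PDE}. Section 5 is
devoted to (b) and (c).

\textsc{Convention:} The letters $C,c$ denote positive constants that may change from line to line. In
Sections 3 and 4 they depend only on $d,\alpha,\Lambda,p,q,\rho$, unless a subscript or the statement
says otherwise.

\section{Preliminaries}

Fix $p,q\in(1,\infty)$. Let $\mH^{\beta,p}$ be the Bessel potential space, with norm
$\|\cdot\|_{\beta,p}$, and $\mB^{\beta,p}_q$ the Besov space. For $T\in(0,1]$ and an integer $m\geq0$ put
$$
\mY^\beta_T:=L^q(0,T;\mH^{\beta,p}),\qquad
\mX^{m+\alpha}_T:=\{u\in\mY^{m+\alpha}_T:\ \p_tu\in\mY^m_T\},
$$
with the natural norms. We omit $T$ when $T=1$. The map $u\mapsto u(0)$ from $\mX^{m+\alpha}$ to
$\mB^{m+\alpha-\alpha/q,p}_q$ is bounded and has a bounded right inverse \cite[Section III.4.10]{Am}.
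The functions in $C^1([0,1];\cS)$ vanishing at $t=0$ are dense in its kernel.

Write $\jb{x}:=(1+|x|^2)^{1/2}$ and $|D|^\alpha:=(-\Delta)^{\alpha/2}$, and let $\cM$ be the
Hardy-Littlewood maximal operator. The \emph{spectrum} of a function is the support of its Fourier
transform. Take a smooth radial $\zeta$ with $\zeta=1$ on $B_1$ and $\zeta=0$ outside $B_2$, and set
$$
S_k:=\zeta(2^{-k}D),\quad\Delta_k:=S_k-S_{k-1},\quad
\cR_k:=\{2^{k-2}\leq|\xi|\leq2^{k+2}\},\quad\Phi_k(x):=2^{kd}\jb{2^kx}^{-d-2}.
$$
Sequences are indexed by subsets of $\{k\geq1\}$. We use the Littlewood-Paley inequalities
\begin{equation}\label{LP}
\|u\|_{\alpha,p}\sim\|u\|_p+\|(2^{k\alpha}\Delta_ku)\|_{L^p(\ell^2)},\qquad
\Big\|\sum_kg_k\Big\|_p\leq C\|(g_k)\|_{L^p(\ell^2)},
\end{equation}
where $g_k$ has spectrum in $\cR_k$. Such a function also satisfies
\begin{equation}\label{Bern}
|\nabla^lg_k|\leq C2^{kl}\,\Phi_k*|g_k|,\qquad l=0,1,2.
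\end{equation}

\begin{definition}
A sequence $(W_k)$ of positive $C^1$-functions is \emph{admissible} if for some $A,\gamma>0$,
$$
|\nabla W_k|\leq A2^kW_k,\qquad\int_{\mR^d}\jb{2^kz}^\gamma W_k(z)\dif z\leq A\qquad\text{for all }k.
$$
\end{definition}

For instance, $(\Phi_k*\pi_k)$ is admissible if the $\pi_k$ are nonzero positive measures with
$\sup_k\int\jb{2^kz}^\gamma\pi_k(\dif z)<\infty$ for some $\gamma\in(0,1]$. If $(W_k)$ is admissible
and $g_k\geq0$, then $G_k=W_k*g_k$ is \emph{flat}, by which we mean that $\sup_QG_k\leq C\inf_QG_k$
for all cubes $Q$ of side $2^{-k}$, uniformly in $k$.

The next lemma takes the place of the vector-valued maximal inequality. It is in the spirit of
\cite{DuR}, which was applied to singular L\'evy measures in \cite{DR}.

\begin{lemma}\label{Vec}
{\rm(i)} If $(W_k)$ is admissible and $p,s\in(1,\infty)$, then
$$
\|(W_k*g_k)\|_{L^p(\ell^s)}\leq C(d,p,s,A,\gamma)\|(g_k)\|_{L^p(\ell^s)}.
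$$
{\rm(ii)} Let $c_0>0$ and $\cE_kg(t):=2^{k\alpha}\int_0^te^{-c_02^{k\alpha}(t-s)}g(s)\dif s$. Then
$(g_k)\mapsto(\cE_kg_k)$ is bounded on $L^q(0,T;L^p(\ell^2))$, uniformly in $T$.
\end{lemma}

\begin{proof}
(i) The case $p=s$ is Young's inequality. Moreover,
$$
\int_{|x|>2|z|}\sup_k|W_k(x-z)-W_k(x)|\dif x\leq C\sum_k\min\{2^k|z|,(2^k|z|)^{-\gamma}\}\leq C.
$$
This is H\"ormander's condition for the diagonal kernel acting on $\ell^s$, so the theorem of
Benedek-Calder\'on-Panzone \cite{BCP} gives all $p\in(1,\infty)$.

(ii) For $q=p$, use Fubini's theorem and the Fefferman-Stein maximal inequality in $t$. The kernel
$E_k(t)=2^{k\alpha}e^{-c_02^{k\alpha}t}1_{t>0}$ satisfies
$$
\sum_k\int_{|t|>2|s|}|E_k(t-s)-E_k(t)|\dif t\leq C\sum_k2^{k\alpha}|s|\,e^{-c_02^{k\alpha}|s|}\leq C.
$$
Hence \cite{BCP}, applied in $t$ with values in $L^p(\ell^2)$, gives all $q$.
\end{proof}

Let $\rho\in(1,\infty]$ and let $e=(e_k)$ be a sequence of functions. For a dyadic cube $Q$ of side
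$\ell(Q)=2^{-k}$ put
$$
e_Q:=\Big(\fint_Q|e_k|^\rho\Big)^{1/\rho},\qquad
\|e\|_{\cC_\rho}^2:=\sup_{Q_0}\frac1{|Q_0|}\sum_{Q\subset Q_0}e_Q^2|Q|,
$$
where all cubes have side $2^{-k}$ with $k$ in the index set.

\begin{lemma}\label{Car}
If $\rho>p$ and $(G_k)$ is nonnegative and flat, then
$$
\Big\|\sum_k|e_k|G_k\Big\|_p\leq C\|e\|_{\cC_\rho}\|(G_k)\|_{L^p(\ell^2)}.
$$
\end{lemma}

\begin{proof}
We use the discrete $H^1$-BMO inequality \cite[Section 5]{FJ}: for any numbers $s_Q\geq0$,
$$
\sum_Q|Q|e_Qs_Q\leq C\|e\|_{\cC_\rho}\Big\|\Big(\sum_Qs_Q^21_Q\Big)^{1/2}\Big\|_1.
$$
Given $0\leq g\in L^{p'}$, take $s_Q=(\sup_QG_k)(\fint_Qg^{\rho'})^{1/\rho'}$. H\"older's inequality
on each cube gives
$$
\int g\sum_k|e_k|G_k\leq\sum_Q|Q|e_Qs_Q
\leq C\|e\|_{\cC_\rho}\int\Big(\sum_kG_k^2\Big)^{1/2}\big(\cM g^{\rho'}\big)^{1/\rho'}.
$$
Since $\rho'<p'$, the maximal theorem finishes the proof.
\end{proof}

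We shall also need the Coifman-Meyer paraproduct estimate \cite{CM} in the following form.

\begin{lemma}\label{Para}
If $\sigma\in L^\infty$, $g_k$ has spectrum in $\cR_k$ and $\sum_k\|g_k\|_p<\infty$, then
$$
\Big\|\sum_k(\sigma-S_{k-5}\sigma)g_k\Big\|_p\leq C\|\sigma\|_{\rm BMO}\|(g_k)\|_{L^p(\ell^2)}.
$$
\end{lemma}

\begin{proof}
We may assume that the sum is finite. The sequences $(\Delta_k\sigma)$ and
$(S_{k+5}\sigma-S_{k-5}\sigma)$ have $\cC_\infty$-norm at most $C\|\sigma\|_{\rm BMO}$. This is the
Carleson measure property of BMO \cite[Chapter IV]{St}, combined with Sobolev's inequality on each
cube. With $g_{\leq l}:=\sum_{k\leq l}g_k$, the sum in the lemma equals
$$
\sum_k(S_{k+5}\sigma-S_{k-5}\sigma)g_k+\sum_l(\Delta_l\sigma)\,g_{\leq l-6}.
$$
The first part is handled by \eqref{Bern} and Lemmas \ref{Car} and \ref{Vec}. In the second part the
$l$-th term has spectrum in $\cR_l$. So its pairing with $v\in\cS$ is at most
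$$
\Big\|\sup_l|g_{\leq l}|\Big\|_p\,\Big\|\sum_l|\Delta_l\sigma|\,|(S_{l+2}-S_{l-3})v|\Big\|_{p'}.
$$
By the same lemmas, the last factor is at most $C\|\sigma\|_{\rm BMO}\|v\|_{p'}$. Finally,
$g_{\leq l}=S_{l+2}\sum_kg_k-\sum_{l<k\leq l+5}S_{l+2}g_k$, whence
$\sup_l|g_{\leq l}|\leq C\cM(\sum_kg_k)+C\cM(\sup_k|g_k|)$. Now use \eqref{LP}.
\end{proof}

\section{$L^p$-estimate of the nonlocal operator}

Fix $\Lambda\geq1$ and a finite exponent $\rho>\max\{p,p'\}$. In particular $\rho'<\min\{p,2\}$.
We assume the following.

\medskip
\noindent{\bf(H$_\nu$)} $(\nu_t)_{t\in[0,1]}$ is a measurable family of Borel measures on
$\mR^d\setminus\{0\}$ with $\nu_t(|y|>r)\leq\Lambda r^{-\alpha}$ for all $r>0$.

\medskip
\noindent{\bf(H$^a$)} $a(t,x,y)=\sum_{i=1}^n\sigma_i(t,x)a_i(t,x,y)$ with $n\leq\Lambda$ and Borel
functions $a,\sigma_i,a_i$ bounded in absolute value by $\Lambda$. If $\alpha=1$, then
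\begin{equation}\label{Can}
\int_{r<|y|\leq R}y\,a_i(t,x,y)\nu_t(\dif y)=0,\qquad0<r<R<\infty .
\end{equation}

\noindent{\bf(H$^b$)} $b$ is Borel, $|b|\leq\Lambda$, and $b=0$ if $\alpha<1$. We write
$b^\circ:=1_{\alpha=1}b$.

\medskip
The basic case is $n=1$, $\sigma_1=1$. No sign condition is imposed on $a$. By Minkowski's inequality
and {\bf(H$_\nu$)}, every bounded Borel function $g(t,x,y)$ satisfies the crude bound
\begin{equation}\label{Crude}
\|\cL^g_tu\|_p\leq C\|g\|_\infty\|u\|_{\alpha+1/2,p}.
\end{equation}

Let $h(s)$ be $s\wedge1$ if $\alpha<1$, $s^2\wedge1$ if $\alpha=1$, and $s^2\wedge s$ if $\alpha>1$. Put
$$
\mu_{t,r}(\dif y):=r^\alpha h(|y|/r)\,\nu_t(\dif y).
$$
From now on $\gamma:=\alpha/2$ if $\alpha\leq1$, and $\gamma:=(\alpha-1)/2$ if $\alpha>1$. Summing over
dyadic shells gives the first of the following bounds, and the second is clear from the definition:
\begin{equation}\label{Mu}
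\int_{\mR^d}\jb{y/r}^\gamma\mu_{t,r}(\dif y)\leq C,\qquad
\mu_{t,r}\leq\Big(\frac r{r'}+\frac{r'}r\Big)^2\mu_{t,r'}.
\end{equation}
The oscillation in \eqref{Carl} is
\begin{equation}\label{Om}
\Omega_a(t,x,r):=\left(\fint_{B_r(x)}\fint_{B_r(x)}\int_{\mR^d}|a(t,z,y)-a(t,z',y)|^\rho
\,\mu_{t,r}(\dif y)\,\dif z\,\dif z'\right)^{1/\rho}.
\end{equation}
For a function $\sigma(t,x)$ we use the local BMO seminorm
$$
[\sigma]_{r_0}:=\sup_{t,\,x,\,r\leq r_0}\fint_{B_r(x)}\fint_{B_r(x)}|\sigma(t,z)-\sigma(t,z')|\,\dif z\,\dif z'.
$$
The quantity that measures the coefficients is
\begin{equation}\label{Eps}
\eps(r_0):=\sum_{i=1}^n\big([a_i]_{\cC,r_0}+[\sigma_i]_{r_0}\big)+[b^\circ]_{r_0},\qquad r_0\in(0,1].
\end{equation}

Suppose that $\eps(r_0)<\infty$. Let $J$ be an integer with $2^J\geq\Lambda+d/r_0$, and set
$$
\delta:=\eps(r_0)+2^{-J}/r_0 .
$$
For the rest of this section $t$ is fixed and suppressed. All bounds are uniform in $t$. We write
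$u_k:=\Delta_ku$, and for a coefficient $g$,
$$
g^{(k)}:=S_{k-5}\,g\quad(\text{acting in }x),\qquad|g(x)|_k:=\|g(x,\cdot)\|_{L^\rho(\mu_{t,2^{-k}})}.
$$
Averaging in $x$ preserves \eqref{Can}. The reflection of a measure $\mu$ is denoted by $\check\mu$.

\begin{lemma}\label{Point}
For $u\in\cS$ put
$G_k:=2^{k\alpha}\big((\Phi_k+\Phi_k*\check\mu_{t,2^{-k}})*|u_k|^{\rho'}\big)^{1/\rho'}$.
Then $(G_k)$ is flat and
\begin{equation}\label{G}
\|(G_k)\|_{L^p(\ell^2)}\leq C\|u\|_{\alpha,p}.
\end{equation}
If $g(x,y)$ is bounded, and satisfies \eqref{Can} when $\alpha=1$, then
\begin{equation}\label{Pt}
|\cL^gu_k(x)|\leq C|g(x)|_k\,G_k(x),\qquad2^{k(\alpha-1)}|\nabla u_k|\leq CG_k.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Mu}, the kernels defining $G_k$ are admissible. This gives flatness, and \eqref{G} follows
from \eqref{LP} and Lemma \ref{Vec}(i) in $L^{p/\rho'}(\ell^{2/\rho'})$.

If $\alpha=1$, \eqref{Can} allows us to replace $y^{(1)}$ by $y1_{|y|\leq2^{-k}}$ in $\cJ_{u_k}$. Put
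$V:=\Phi_k*|u_k|$. By \eqref{Bern}, and Taylor's formula when $|y|\leq2^{-k}$,
$$
|\cJ_{u_k}(x,y)|\leq Ch(2^k|y|)\big(V(x)+V(x+y)\big).
$$
Hence $|\cL^gu_k(x)|\leq C2^{k\alpha}\int|g(x,y)|(V(x)+V(x+y))\mu_{t,2^{-k}}(\dif y)$. Apply H\"older's
inequality and $V^{\rho'}\leq C\Phi_k*|u_k|^{\rho'}$. The gradient bound follows from \eqref{Bern} in
the same way.
\end{proof}

\begin{lemma}\label{Osc}
Let $g$ be one of the $a_i$, let $\sigma$ be one of the $\sigma_i$ or $b^\circ$, and let $N:=2d+4$.

{\rm(i)} If $j,k\geq J$ and $|j-k|\leq2$, then for all $x,x'$,
$$
\fint_{B_{2^{-j}}(x)}\Big(|g^{(k)}(x')-g(z)|_k+|\sigma^{(k)}(x')-\sigma(z)|\Big)\dif z
\leq C\delta\jb{2^j(x-x')}^N.
$$

{\rm(ii)} $\|\sigma-\sigma^{(J)}\|_{\rm BMO}\leq C\delta$.

{\rm(iii)} The functions $e_k(x):=|g(x)-g^{(k)}(x)|_k$, $k>J$, satisfy $\|e\|_{\cC_\rho}\leq C\delta$.
\end{lemma}

\begin{proof}
By \eqref{Mu}, $\Omega_g(x,r)\leq C\Omega_g(x',r')$ whenever $B_r(x)\subset B_{r'}(x')$ and $r'\leq4r$.
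Squaring and averaging over $x'\in B_r(x)$ and $r'\in[2r,4r]$, we get
$\Omega_g(x,r)\leq C[g]_{\cC,r_0}$ for $4r\leq r_0$. Since always $\Omega_g\leq C$, it follows that
\begin{equation}\label{Sup}
\Omega_g(x,2^{l-k})\leq C2^l\delta,\qquad k\geq J,\ l\geq0.
\end{equation}
The mean oscillation of $\sigma$ on balls of radius $2^{l-k}$ obeys the same bound. Let $\kappa_k$ be
the convolution kernel of $S_{k-5}$; it has integral $1$.

(i) With $B^l:=B_{2^{l-j}}(x)$ we have
$|\kappa_k(x'-z')|\leq C\jb{2^j(x-x')}^N\sum_{l\geq0}2^{jd-lN}1_{B^l}(z')$. By \eqref{Mu},
$$
\fint_{B^0}\int_{\mR^d}|\kappa_k(x'-z')|\,|g(z')-g(z)|_k\,\dif z'\dif z
\leq C\jb{2^j(x-x')}^N\sum_{l\geq0}2^{l(2d+2-N)}\Omega_g(x,2^{l-j}),
$$
and the last sum is at most $C\delta$ by \eqref{Sup}. The same computation applies to $\sigma$.

(ii) By (i) with $j=k=J$, on any ball $B$ of radius $2^{-J}$ the function $\sigma^{(J)}$ is within
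$C\delta$ of $\fint_B\sigma$. So $\sigma-\sigma^{(J)}$ has mean oscillation at most $C\delta$ on smaller
balls, and $\fint_B|\sigma-\sigma^{(J)}|\leq C\delta$. The latter bound passes to larger balls by
covering.

(iii) Let $\ell(Q)=2^{-k}$ and $z\in Q$. Now put $B^l:=B_{2^{l-k}}(z)$, and let $l$ run over the
integers with $2^l>\sqrt d$, so that $Q\subset B^l$. For $x\in Q$, the decay of $\kappa_k$ gives
$$
e_k(x)\leq C\sum_l2^{-l(d+5)}\fint_{B^l}|g(x)-g(z')|_k\,\dif z'.
$$
Taking $L^\rho$-means over $Q$ and using \eqref{Mu}, we obtain $e_Q\leq C\sum_l8^{-l}\Omega_g(z,2^{l-k})$.
Thus, if $\ell(Q_0)=2^{-k_0}$ with $k_0>J$,
$$
\Big(\frac1{|Q_0|}\sum_{Q\subset Q_0}e_Q^2|Q|\Big)^{1/2}
\leq C\sum_l8^{-l}\Big(\fint_{Q_0}\sum_{k\geq k_0}\Omega_g(z,2^{l-k})^2\dif z\Big)^{1/2}.
$$
The terms with $k>k_0+l$ add up to at most $C\int_0^{2^{-k_0}}\Omega_g(z,r)^2\dif r/r$, whose mean over
$Q_0$ is at most $C\delta^2$. Each of the other $l+1$ terms is at most $C4^l\delta^2$ by \eqref{Sup}.
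Summing over $l$ proves (iii).
\end{proof}

For $k>J$ define
$$
A_k:=\sum_{i=1}^n\sigma_i^{(k)}a_i^{(k)},\qquad P_k:=\cL^{A_k}+(b^\circ)^{(k)}\cdot\nabla,
\qquad L:=\cL^a+b\cdot\nabla .
$$
The coefficients of $P_k$ have spectrum in $\{|\xi|\leq2^{k-3}\}$, so $P_ku_k$ has spectrum in
$\{\frac382^k\leq|\xi|\leq\frac{17}82^k\}\subset\cR_k$. In particular,
\begin{equation}\label{Orth}
\Delta_jP_ku_k=0\quad\text{if }|j-k|>2.
\end{equation}

\begin{theorem}\label{Bdd}
Assume {\bf(H$_\nu$)}, {\bf(H$^a$)}, {\bf(H$^b$)} and $\eps(r_0)<\infty$. Then for $u\in\cS$,
\begin{equation}\label{Dec}
Lu=\sum_{k>J}P_ku_k+Ru,\qquad\|Ru\|_p\leq C\delta\|u\|_{\alpha,p}+C_J\|u\|_p.
\end{equation}
Consequently $L$ extends to a bounded operator from $\mH^{\alpha,p}$ to $L^p$, uniformly in $t$.
\end{theorem}

\begin{proof}
All series below converge absolutely in $L^p$ by \eqref{Crude}. We have
\begin{align*}
Ru&=\Big[LS_Ju+(b-b^\circ)\cdot\nabla(u-S_Ju)\Big]+\sum_i\sigma_i\sum_{k>J}\cL^{a_i-a_i^{(k)}}u_k\\
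&\quad+\Big[\sum_i\sum_{k>J}(\sigma_i-\sigma_i^{(k)})\cL^{a_i^{(k)}}u_k
+\sum_{k>J}\big(b^\circ-(b^\circ)^{(k)}\big)\cdot\nabla u_k\Big]=:I_1+I_2+I_3.
\end{align*}
Since $b=b^\circ$ unless $\alpha>1$, \eqref{Crude} and interpolation give
$\|I_1\|_p\leq2^{-J}\|u\|_{\alpha,p}+C_J\|u\|_p$.
By \eqref{Pt}, Lemma \ref{Car}, Lemma \ref{Osc}(iii) and \eqref{G}, we have
$\|I_2\|_p\leq C\delta\|u\|_{\alpha,p}$.

In $I_3$, the functions $\cL^{a_i^{(k)}}u_k$, and $\nabla u_k$ when $\alpha=1$, have spectrum in $\cR_k$
and are bounded by $CG_k$. For $k>J$ the difference $\sigma-\sigma^{(k)}$ is unchanged if $\sigma$ is
replaced by $\sigma-\sigma^{(J)}$. So Lemmas \ref{Para} and \ref{Osc}(ii) give
$\|I_3\|_p\leq C\delta\|u\|_{\alpha,p}$. This proves \eqref{Dec}.

Finally, $|P_ku_k|\leq CG_k$, so $\|\sum_kP_ku_k\|_p\leq C\|u\|_{\alpha,p}$ by \eqref{LP} and \eqref{G}.
\end{proof}

The theorem applies uniformly to the truncated kernels $a1_{|y|>s}$. Hence on $\mH^{\alpha,p}$ the
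extension of $\cL^a$ is the $L^p$-limit, as $s\to0$, of the integrals \eqref{Op} over $\{|y|>s\}$.

\section{The linear parabolic equation}

We now add ellipticity.

\medskip
\noindent{\bf(H$^a_\nu$)} For all $t,x$ and all $|\xi|\geq\Lambda$,
$$
\int_{\mR^d}(1-\cos(\xi\cdot y))\,a(t,x,y)\,\nu_t(\dif y)\geq\Lambda^{-1}|\xi|^\alpha .
$$

All four hypotheses are in force in this section. For $j>J+2$ and $x\in\mR^d$, let $\bar a(t,y)$ and
$\bar b(t)$ be the means of $a(t,\cdot,y)$ and $b^\circ(t,\cdot)$ over $B_{2^{-j}}(x)$. The frozen
operator $\bar L^{j,x}_t:=\cL^{\bar a}_t+\bar b(t)\cdot\nabla$ has the symbol
$$
\psi_t(\xi)=\int_{\mR^d}\big(e^{\ii\xi\cdot y}-1-\ii\xi\cdot y^{(\alpha)}\big)\bar a(t,y)\nu_t(\dif y)
+\ii\,\bar b(t)\cdot\xi .
$$
Let $K^{j,x}_{s,t}$ be the convolution kernel of the multiplier
$\big(\zeta(2^{-j-1}\xi)-\zeta(2^{-j+2}\xi)\big)\exp\int_s^t\psi_r(\xi)\dif r$. The cutoff is supported
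in $\cR_j$ and equals $1$ on the spectrum of $u_j$.

\begin{lemma}\label{Ker}
Let $c_0:=1/(80\Lambda)$. For each $t$ there is an admissible sequence $(W_{j,t})_{j>J+2}$, with
constants $(C,\gamma)$, which depends neither on $x$ nor on $s$ and satisfies
$$
|K^{j,x}_{s,t}(z)|\leq e^{-c_02^{j\alpha}(t-s)}W_{j,t}(z),\qquad0\leq s\leq t,\quad x,z\in\mR^d.
$$
\end{lemma}

\begin{proof}
Since $\gamma<\alpha$, we can fix $M=M(\alpha,\Lambda)\geq1$ such that the measures
$\nu^j_t:=\Lambda1_{|y|>M2^{-j}}\nu_t$ satisfy
\begin{equation}\label{Tail}
\int_{\mR^d}(1+2^j|y|)^\gamma\nu^j_t(\dif y)\leq c_02^{j\alpha}.
\end{equation}
Put $\tau:=2^{j\alpha}(t-s)$, and split $\psi_t=\psi'_t+\psi''_t$ with
$$
\psi''_t(\xi):=\int_{|y|>M2^{-j}}e^{\ii\xi\cdot y}\bar a(t,y)\nu_t(\dif y).
$$

The kernel $\bar a$ inherits {\bf(H$^a_\nu$)}. So on $\cR_j$ we have
${\rm Re}\,\psi_t\leq-5c_02^{j\alpha}$, and then ${\rm Re}\,\psi'_t\leq-4c_02^{j\alpha}$ by \eqref{Tail}.
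If $\alpha=1$, replace $y^{(1)}$ by $y1_{|y|\leq2^{-j}}$. For $|\xi|\leq4$, the integrand of
$\psi'_t(2^j\xi)$ and its $\xi$-derivatives up to order $d+2$ are bounded by $Ch(2^j|y|)$. By
\eqref{Mu}, the same derivatives of $2^{-j\alpha}\psi'_t(2^j\xi)$ are bounded by $C$. Integrating by
parts, we see that the kernel $K'$ built from $\psi'$ in place of $\psi$ satisfies
$$
|K'|\leq C(1+\tau)^{d+2}e^{-4c_0\tau}\Phi_j\leq Ce^{-3c_0\tau}\Phi_j.
$$

Expanding the exponential shows that $\exp\int_s^t\psi''_r\dif r$ is the Fourier transform of a signed
measure whose variation is dominated by
$$
\pi_{j,s,t}:=\sum_{l\geq0}\frac1{l!}\Big(\int_s^t\check\nu^j_r\,\dif r\Big)^{*l}.
$$
This measure does not depend on $x$, and it increases as $s$ decreases. The weight $(1+2^j|z|)^\gamma$
is submultiplicative, so \eqref{Tail} gives $\int(1+2^j|z|)^\gamma\pi_{j,s,t}(\dif z)\leq e^{c_0\tau}$.
Put
$$
\Pi_{j,t}:=\sum_{l\geq1}e^{-2c_0l}\pi_{j,s_l,t},\qquad s_l:=(t-l2^{-j\alpha})\vee0.
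$$
Then $\int(1+2^j|z|)^\gamma\Pi_{j,t}(\dif z)\leq C$. Choosing $l$ with $l-1\leq\tau<l$, we get
$\pi_{j,s,t}\leq\pi_{j,s_l,t}\leq Ce^{2c_0\tau}\Pi_{j,t}$. Thus $W_{j,t}:=C\Phi_j*\Pi_{j,t}$ has the
required properties.
\end{proof}

\begin{lemma}\label{Apriori}
There is $\eps_1=\eps_1(d,\alpha,\Lambda,p,q,\rho)>0$ such that if $\eps(r_0)\leq\eps_1$, then every
$u\in\mX^\alpha$ with $u(0)=0$ satisfies
$$
\|u\|_{\mX^\alpha}\leq C_{r_0}\|\p_tu-Lu\|_{\mY^0}.
$$
\end{lemma}

\begin{proof}
By Theorem \ref{Bdd} we may assume that $u\in C^1([0,1];\cS)$. Put $f:=\p_tu-Lu$. Fix $j>J+2$ and $x$,
and write $\bar L=\bar L^{j,x}$. This operator commutes with $\Delta_j$, so by \eqref{Dec} and
\eqref{Orth},
$$
\p_tu_j-\bar Lu_j=\Delta_j(f+Ru)+\sum_{|k-j|\leq2}\Delta_j(P_k-\bar L)u_k=:F^{j,x}.
$$
Duhamel's formula, evaluated at the point $x$ where we froze, reads
\begin{equation}\label{Duh}
u_j(t,x)=\int_0^t\big(K^{j,x}_{s,t}*F^{j,x}(s)\big)(x)\dif s.
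\end{equation}
At each time,
$$
A_k(x')-a(z)=\sum_i\Big[\big(\sigma_i^{(k)}(x')-\sigma_i(z)\big)a_i^{(k)}(x')
+\sigma_i(z)\big(a_i^{(k)}(x')-a_i(z)\big)\Big].
$$
Average this over $z\in B_{2^{-j}}(x)$. By Lemma \ref{Osc}(i) and the boundedness of the coefficients,
with $\beta:=\gamma/(2N)$,
$$
|A_k(x')-\bar a|_k+|(b^\circ)^{(k)}(x')-\bar b|\leq C\min\{1,\delta\jb{2^j(x-x')}^N\}
\leq C\delta^\beta\jb{2^j(x-x')}^{\gamma/2}.
$$
Hence, by \eqref{Pt},
$$
|(P_k-\bar L)u_k(s,x')|\leq C\delta^\beta\jb{2^j(x-x')}^{\gamma/2}G_k(s,x').
$$
The kernel of $\Delta_j$ is bounded by $C\Phi_j$. Put
$W'_{j,t}(z):=\jb{2^jz}^{\gamma/2}(W_{j,t}*\Phi_j)(z)$, which is admissible with exponent $\gamma/2$.
From \eqref{Duh} and Lemma \ref{Ker} we obtain, for every $x$,
$$
2^{j\alpha}|u_j(t,x)|\leq\big(W_{j,t}*\cE_j|\Delta_j(f+Ru)|(t)\big)(x)
+C\delta^\beta\sum_{|k-j|\leq2}\big(W'_{j,t}*\cE_jG_k(t)\big)(x).
$$
The frozen coefficients no longer appear on the right. Apply Lemma \ref{Vec}(i) for each fixed $t$, and
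then Lemma \ref{Vec}(ii). By \eqref{LP}, \eqref{G} and \eqref{Dec}, we find for all $T\in(0,1]$
$$
\|u\|_{\mY^\alpha_T}\leq C\|f\|_{\mY^0_T}+C_1(\delta+\delta^\beta)\|u\|_{\mY^\alpha_T}+C_J\|u\|_{\mY^0_T},
$$
where $C_1$ is independent of $J$ and $r_0$. Choose $\eps_1$ such that $C_1(\delta+\delta^\beta)\leq1/2$
whenever $\delta\leq2\eps_1$, and then $J$ such that $2^{-J}/r_0\leq\eps_1$. Absorbing the middle term
and using $\p_tu=Lu+f$, we arrive at
$$
\|u(T)\|_p^q\leq\|u\|^q_{\mX^\alpha_T}\leq C_{r_0}\|f\|^q_{\mY^0}+C_{r_0}\int_0^T\|u(s)\|_p^q\dif s.
$$
Gronwall's inequality completes the proof.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{Main}
Let $\alpha\in(0,2)$, $p,q\in(1,\infty)$ and $\max\{p,p'\}<\rho<\infty$. There is
$\eps_0=\eps_0(d,\alpha,\Lambda,p,q,\rho)>0$ with the following property. Assume {\bf(H$_\nu$)},
{\bf(H$^a$)}, {\bf(H$^a_\nu$)}, {\bf(H$^b$)}, and that the quantity \eqref{Eps} satisfies
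$$
\eps(r_0)\leq\eps_0\quad\text{for some }r_0\in(0,1].
$$
Let $m\geq0$ be an integer, and if $m\geq1$ assume also that $\nabla^l_xa$ and $\nabla^l_xb$ are bounded
for $1\leq l\leq m$. Then $\cL^a_t$ is bounded from $\mH^{m+\alpha,p}$ to $\mH^{m,p}$, uniformly in $t$.
For every $f\in\mY^m$ and $\varphi\in\mB^{m+\alpha-\alpha/q,p}_q$, problem \eqref{PDE} has a unique
solution $u\in\mX^{m+\alpha}$, and
\begin{equation}\label{Est}
\|\p_tu\|_{L^q(\mH^{m,p})}+\|u\|_{L^q(\mH^{m+\alpha,p})}
\leq C\Big(\|\varphi\|_{\mB^{m+\alpha-\alpha/q,p}_q}+\|f\|_{L^q(\mH^{m,p})}\Big).
\end{equation}
Here $C$ depends only on $d,\alpha,\Lambda,p,q,\rho,r_0,m$ and the bounds on the derivatives.
\end{theorem}

\begin{proof}
(Step 1) Let $m=0$. Boundedness is Theorem \ref{Bdd}. Subtracting an extension of $\varphi$ reduces the
problem to $\varphi=0$, and then \eqref{Est} is Lemma \ref{Apriori}.

(Step 2) Let $m\geq1$. By Leibniz's rule, for $l\leq m$ the commutator $\nabla^lLu-L\nabla^lu$ is a sum
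of terms $\cL^{\nabla^i_xa}\nabla^{l-i}u$ and $\nabla^ib\cdot\nabla^{l-i+1}u$ with $i\geq1$. The latter
occur only if $\alpha\geq1$. By \eqref{Crude} and interpolation, for any $s>0$ the commutator has
$L^p$-norm at most
$$
C\|u\|_{m+\alpha-1/2,p}\leq s\|u\|_{m+\alpha,p}+C_s\|u\|_p.
$$
This gives boundedness, so again we may take $\varphi=0$. Applying Step 1 to $\nabla^lu$, $l\leq m$, and
choosing $s$ small, we get $\|u\|_{\mX^{m+\alpha}}\leq C\|f\|_{\mY^m}+C\|u\|_{\mY^0}$. The last term is
controlled by Step 1. Hence \eqref{Est} holds for every solution in $\mX^{m+\alpha}$, and uniqueness
follows.

(Step 3) For existence, consider $L^\lambda:=\lambda L-(1-\lambda)|D|^\alpha$ with $\lambda\in[0,1]$.
Let $\nu^{(\alpha)}(\dif y)=c_{d,\alpha}|y|^{-d-\alpha}\dif y$ be the L\'evy measure of $-|D|^\alpha$.
Put $\tilde\nu_t:=\nu_t+\nu^{(\alpha)}$, and let $g(t,y)\in[0,1]$ be a jointly measurable density of
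$\nu_t$ with respect to $\tilde\nu_t$. Relative to $\tilde\nu_t$, the operator $L^\lambda$ has the kernel
$$
\sum_i\sigma_i\cdot(\lambda ga_i)+1\cdot(1-\lambda)(1-g).
$$
It satisfies all four hypotheses with some $\Lambda'=\Lambda'(d,\alpha,\Lambda)$. Since
$g^\rho\tilde\nu_t\leq\nu_t$, the quantity $\eps(r_0)$ does not increase. Let $\eps_0$ be the smaller of
the constants $\eps_1$ belonging to $\Lambda$ and $\Lambda'$. Then \eqref{Est} holds for $L^\lambda$
uniformly in $\lambda$. For $\lambda=0$ and $\varphi=0$, the Fourier transform solves the problem when
$f\in C([0,1];\cS)$ has compact spectrum away from the origin. Such $f$ are dense in $\mY^m$, so by
\eqref{Est} the problem is solvable for all $f$. The method of continuity gives solvability for
$\lambda=1$.
\end{proof}

\begin{remark}\label{Rem}
If $\eps(r_0)\to0$ as $r_0\to0$ for every $\rho<\infty$, then Theorem \ref{Main} applies to all $p,q$ at
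once. For $\sigma_i$ and $b^\circ$ this means VMO in $x$, uniformly in $t$. Here are some conditions
under which $[a]_{\cC,r_0}$ is small.

(i) \emph{Square-Dini mean oscillation.} Let $\omega(r):=\sup_{|y|\leq r}[a(\cdot,\cdot,y)]_r$. By the
John-Nirenberg inequality and \eqref{Mu},
$$
\Omega_a(t,x,r)\leq C\sum_{l\geq0}2^{-l\gamma/\rho}\omega(2^lr).
$$
If $\omega$ satisfies \eqref{sqD}, then $\omega(2^l\cdot)$ has norm $O(\sqrt{l+1})$ in
$L^2((0,1),\dif r/r)$. So the right side belongs to this space, and $[a]_{\cC,r_0}\to0$. This includes the
kernels of \cite{DJK2}. Kernels independent of $x$, as in \cite{DR}, have $\Omega_a=0$. In \cite{DR} the
case $p\neq q$ is reached only for $d=1$ and $\alpha>1$.

(ii) \emph{The setting of \cite{Zh2}.} A nondecreasing function with Dini integral at most $C$ is at most
$C/\log(1/r)$. So the assumptions of \cite{Zh2} give $\omega(r)\leq C/\log(1/r)$ for small $r$, and (i)
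applies. They also give {\bf(H$^a_\nu$)}, because $a$ is bounded below by a positive constant for small
$y$ and $\nu$ dominates a nondegenerate stable measure. Taking $\sigma_1=a(t,x,0)$ and $a_1=a/\sigma_1$
shows more. Dini continuity of $a(t,x,0)$ can be weakened to VMO, Dini continuity at $y=0$ to a
square-Dini modulus, and uniform continuity of the critical drift to VMO.

(iii) \emph{Critical Sobolev regularity.} Let $d\geq2$ and $|\nabla_xa|\leq g(x)$ with $g\in L^d$. For
$s<d$ close to $d$, the Sobolev-Poincar\'e inequality gives
$\Omega_a(t,x,r)\leq Cr(\fint_{B_r(x)}g^s)^{1/s}$. By the maximal theorem,
$[a]_{\cC,r_0}\leq C\sup_z\|g\|_{L^d(B_{2r_0}(z))}\to0$. This covers \eqref{Ex}.

(iv) \emph{Jumps.} If $a=a_\pm(t,y)$ for $\pm x_1>0$, then
$\Omega_a\leq C\|a_+-a_-\|_\infty1_{|x_1|<r}$, and so $[a]_{\cC,1}\leq C\|a_+-a_-\|_\infty$.
\end{remark}

\section{Sharpness of the assumptions}

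In this section $\nu_t=\nu^{(\alpha)}$, $b=0$, and the kernels are independent of $t$ and even in $y$.
Thus $\cL^1=-|D|^\alpha$ and \eqref{Can} holds.

A \emph{local modulus} is a Borel function $\omega:\mR^d\times(0,\infty)\to[0,1]$ with
$\omega(x,r)\leq\omega(x',r')$ whenever $B_r(x)\subset B_{r'}(x')$. Let $\sA(\omega)$ be the class of
kernels with $|a-1|\leq1/2$ and
$$
|a(x',y)-a(x,y)|\leq\omega(x,r)\quad\text{whenever }|x'-x|+|y|\leq r.
$$

\begin{proposition}\label{Nec}
For a local modulus $\omega$ and $p,q\in(1,\infty)$, the following are equivalent.

{\rm(i)} $\sup_{z,\,R\leq1}\fint_{B_R(z)}\int_0^R\omega(x,r)^2\frac{\dif r}r\dif x<\infty$.

{\rm(ii)} For some $s\in(0,1]$, the conclusions of Theorem \ref{Main} with $m=0$, including boundedness,
hold for all $a\in\sA(s\omega)$.

{\rm(iii)} $\cL^a$ is bounded from $\mH^{\alpha,p}$ to $L^p$ for all $a\in\sA(\omega)$.
\end{proposition}

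\begin{proof}
Assume (i). For $a\in\sA(s\omega)$ we have
$\Omega_a(x,r)\leq Cs\sum_{l\geq1}2^{-l\gamma/\rho}\omega(x,2^lr)$. The supremum in (i) for
$\omega(x,2^lr)$ is $O(l)$, so $[a]_{\cC,1}\leq Cs$. This gives (ii). Next, (ii) implies (iii), because
$1+s(a-1)\in\sA(s\omega)$ for $a\in\sA(\omega)$.

Assume (iii). For a dyadic cube $Q$ with centre $x_Q$ and side $\ell\leq1$, put
$$
\omega_Q:=\omega(x_Q,\sqrt d\,\ell),\qquad k_Q(x,y):=1_Q(x)1_{2\sqrt d\ell<|y|\leq4\sqrt d\ell},\qquad
v_Q(x):=v\Big(\frac{x-x_Q}\ell\Big),
$$
where $0\leq v\in C_c^\infty((-\frac12,\frac12)^d)$ has integral $1$. For $z=(z_Q)\in\ell^\infty$ let
$g_z:=\sum_Qz_Q\omega_Qk_Q$. The sets $\{k_Q\neq0\}$ are disjoint. If $|x'-x|+|y|\leq r$ and $k_Q$ is
nonzero at $(x,y)$ or at $(x',y)$, then $B_{\sqrt d\ell}(x_Q)\subset B_r(x)$. Hence
$1+g_z/2\in\sA(\omega)$ when $\|z\|_\infty\leq1$. By (iii), \eqref{Crude} and the closed graph theorem,
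$$
\|\cL^{g_z}u\|_p\leq C\|z\|_\infty\|u\|_{\alpha,p}.
$$

Fix $Q_0$ and a finite family of dyadic subcubes, and let all sums run over this family. Put
$S^2:=\sum\omega_Q^21_Q$. Take independent random signs $z_Q$, and let
$u_z:=\sum z_Q\omega_Q\ell(Q)^\alpha v_Q$. The atomic estimate for $\mH^{\alpha,p}=F^\alpha_{p,2}$
\cite[Sections 4 and 12]{FJ}, which needs no moment conditions since $\alpha>0$ and $p>1$, gives
$\|u_z\|_{\alpha,p}\leq C\|S\|_p$. A jump from $Q$ of the size allowed by $k_Q$ leaves $Q$, so
$\cL^{k_Q}v_Q=-c\,\ell(Q)^{-\alpha}v_Q$. Taking the expectation of $\cL^{g_z}u_z$, we get
$\|\sum\omega_Q^2v_Q\|_p\leq C\|S\|_p$. Since $\int_Qg\leq C\int v_Q\,\cM g$ for $g\geq0$, duality yields
$$
\|S^2\|_p\leq C\Big\|\sum\omega_Q^2v_Q\Big\|_p\leq C\|S\|_p\leq C|Q_0|^{1/(2p)}\|S^2\|_p^{1/2}.
$$
Therefore $\|S^2\|_p\leq C|Q_0|^{1/p}$, and so $\sum_{Q\subset Q_0}\omega_Q^2|Q|\leq C|Q_0|$. As
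$\omega(x,r)\leq\omega_Q$ for $x\in Q$ and $r\leq\ell(Q)/2$, and $\omega\leq1$, this implies (i).
\end{proof}

If $\omega$ does not depend on $x$, then (i) is \eqref{sqD}, and the Carleson norm is automatically small
at small scales. In general the smallness is a real restriction.

\begin{theorem}\label{Counter}
Let $d\geq1$, $\alpha\in(0,2)$ and $\eps\in(0,\frac12)$. There is a uniformly continuous kernel $a(x,y)$,
even in $y$, such that $|a-1|\leq\eps$,
\begin{equation}\label{Log}
|a(x,y)-a(x',y)|\leq C\big|\log|x-x'|\big|^{-1/2}\quad\text{for }|x-x'|\leq\tfrac12,
\end{equation}
and the following hold.

{\rm(i)} $[a]_{\cC,1}<\infty$ for every $\rho<\infty$. Hence $\cL^a:\mH^{\alpha,p}\to L^p$ is bounded for
all $p\in(1,\infty)$.

{\rm(ii)} There is $f\in C_c^\infty((0,1)\times\mR^d)$ such that \eqref{PDE} with $\varphi=0$ has no
solution in $\mX^\alpha$, for any $p,q\in(1,\infty)$.

{\rm(iii)} The martingale problem for $(\cL^a,C_c^\infty)$ on $[0,1]$ has two solutions with the same
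initial law and different laws at time $1$.
\end{theorem}

We construct a nonzero solution of the adjoint equation with zero initial value, in which each block of
frequencies is driven by the next higher block. This hierarchy is modelled on the examples of
non-uniqueness for $g$-measures in \cite{BK,BHS}. The functions $F_n$ below are the complex Riesz
products of Salem and Zygmund \cite{Zy}.

\begin{proof}
(Step 1: the kernel.) Let $n_0$ be a large integer. Below $n\geq n_0$, and no constant depends on $n_0$.
Set
$$
\lambda_j:=5^j,\quad c_j(x):=\cos(\lambda_jx_1),\quad I_n:=\{j:4^n\leq j<2\cdot4^n\},\quad
N_n:=5^{4^{n-1}},\quad M_n:=N_n^3.
$$
Then $N_{n+1}=N_n^4$, $M_{n+1}=N_n^{12}$, and $N_n^4\leq\lambda_j\leq N_n^8/5$ for $j\in I_n$. Define
$$
F_n:={\rm Im}\prod_{j\in I_n}(1+\ii\,2^{-n}c_j),\qquad H_n:=2^{-n}\sum_{j\in I_n}c_j.
$$
We have $|F_n|\leq e^{1/2}$ and $|H_n|\leq2^n=H_n(0)$. A sum $\sum k_j5^j$ with integers $|k_j|\leq2$
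vanishes only if all $k_j=0$. So the frequencies of $F_n$ are nonzero multiples of $N_n^4$ of size at most
$N_n^8$, and $F_nc_j$ has mean $2^{-n-1}$ for $j\in I_n$. Thus $F_nH_n$ has mean $1/2$.

Take smooth $2\pi$-periodic functions $\chi,\phi:\mR\to[0,1]$, supported in
$[-\frac12,\frac12]+2\pi\mZ$, with $\phi(0)=1$ and $\chi\phi=\phi$. Let $\bar\phi>0$ be the mean of
$\phi$, and put
$$
\chi_n(x):=\prod_{l=n_0}^n\chi(M_lx_1),\qquad\phi_n(x):=\prod_{l=n_0}^n\phi(M_lx_1),\qquad
\tilde\chi_n:=\zeta(2D/N_n^4)\chi_n .
$$
Then $|\nabla\chi_n|+|\nabla\phi_n|\leq CM_n$, and hence $|\tilde\chi_n-\chi_n|\leq C/N_n$. For
$j\in I_n$ let
$$
U_j:=\frac8{\bar\phi}\,2^{-n}c_j\,\tilde\chi_n\,F_{n+1}.
$$
We have
\begin{equation}\label{U}
|U_j|\leq C2^{-n},\qquad U_j\text{ has spectrum in }\{N_n^{16}/2\leq|\xi|\leq2N_n^{32}\}.
\end{equation}

Let $\theta$ be real, smooth and radial, supported in $\{\frac12\leq|\xi|\leq2\}$ and equal to $1$ on the
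unit sphere. Put $\Theta_j:=\theta(D/\lambda_j)$. Let $\kappa$ be the kernel of $|D|^\alpha\theta(D)$,
which is an even Schwartz function with integral zero, and let
$\Psi(y):=c_{d,\alpha}^{-1}|y|^{d+\alpha}\kappa(y)$. Define
$$
a(x,y):=1+\sum_n\sum_{j\in I_n}U_j(x)\Psi(\lambda_jy).
$$
By the choice of $\Psi$,
\begin{equation}\label{La}
\cL^ag=-|D|^\alpha g+\sum_n\sum_{j\in I_n}U_j\,|D|^\alpha\Theta_jg,\qquad g\in\cS.
\end{equation}
Since $|\Psi(y)|\leq C\min\{|y|,|y|^{-1}\}$, we have $\sum_j|\Psi(\lambda_jy)|\leq C$. So the sum over $n$
converges uniformly, $a$ is uniformly continuous, and $|a-1|\leq C2^{-n_0}\leq\eps$. If
$|x-x'|=r\leq\frac12$, then \eqref{U} and Bernstein's inequality give
$$
|U_j(x)-U_j(x')|\leq C2^{-n}\min\{1,N_n^{32}r\}.
$$
This is at most $Cr^{1/2}$ if $N_n^{32}\leq r^{-1/2}$. Otherwise $4^n\geq c|\log r|$, and it is at most
$C|\log r|^{-1/2}$. This proves \eqref{Log}.

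(Step 2: proof of (i).) For small $\tau=\tau(\alpha,\rho)\in(0,1)$, the function
$|z|^{\tau\rho}+|z|^{-\tau\rho}$ is integrable against $h(|z|)\nu^{(\alpha)}(\dif z)$. By scaling,
$$
\|\Psi(\lambda\,\cdot)\|_{L^\rho(\mu_{t,r})}\leq C\varpi(\lambda r),\qquad\varpi(s):=\min\{s,1/s\}^\tau.
$$
Let $E_n:=\{x:\cos(M_lx_1)\geq0\text{ for }n_0\leq l\leq n\}$. If $rM_n\leq1$, then
$\sup_{B_r(x)}\chi_n\leq1_{E_n}(x)$. By Minkowski's and the Cauchy-Schwarz inequalities, and since
$\sum_j\varpi(\lambda_jr)\leq C$,
$$
\Omega_a(x,r)^2\leq C\sum_n4^{-n}\sum_{j\in I_n}\varpi(\lambda_jr)\big(1_{E_n}(x)+1_{rM_n>1}+N_n^{-1}\big).
$$
Recall that $I_n$ has $4^n$ elements and that $N_nM_n\leq\lambda_j\leq M_{n+1}$ for $j\in I_n$. For a ball
$B$ of radius $R$ it follows that
$$
\fint_B\int_0^R\Omega_a^2\,\frac{\dif r}r\,\dif x
\leq C\sum_n\Big(\min\{1,M_{n+1}R\}^\tau\frac{|E_n\cap B|}{|B|}+N_n^{-\tau}\Big).
$$
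Let $n_1\geq n_0$ be the first index with $M_{n_1}R\geq1$. The terms with $n<n_1$ have a bounded sum,
because $M_n$ grows at least geometrically. Inside each interval of $\{\cos(M_lx_1)\geq0\}$, the
condition $\cos(M_{l+1}x_1)\geq0$ selects intervals of the next generation that occupy at most $3/4$ of
its length. So $|E_n\cap B|\leq C(3/4)^{n-n_1}|B|$ for $n\geq n_1$. Hence $[a]_{\cC,1}<\infty$, and
Theorem \ref{Bdd} gives the boundedness.

(Step 3: an approximate solution.) We work in the Banach space of continuous functions on
$[0,1]\times\mR^d$ with finite norm
$$
\|v\|_*:=\sup_{t,x}\jb{x}^{d+2}|v(t,x)|.
$$
Convolution in $x$ with a function $k$ has norm at most $C\int\jb{z}^{d+2}|k(z)|\dif z$ on this space.
Let $\Gamma v(t):=\int_0^te^{-(t-s)|D|^\alpha}v(s)\dif s$. Rescaling the symbols gives
$$
\|\Theta_jv\|_*+\lambda_j^{-1}\|\nabla\Theta_jv\|_*+\lambda_j^\alpha\|\Gamma\Theta_jv\|_*
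+\|\Gamma|D|^\alpha\Theta_jv\|_*\leq C\|v\|_*.
$$
Put $\eta(t,x):=te^{-|x|^2}$ and
$$
T_nv:=\sum_{j\in I_n}\Gamma|D|^\alpha\Theta_j(U_jv),\qquad v_n:=4^{-n}\eta\,\phi_nH_n.
$$
Then $\|T_n\|\leq C2^n$ and $\|v_n\|_*+\|\p_tv_n\|_*\leq C2^{-n}$. We claim that
\begin{equation}\label{App}
\|T_nv_{n+1}-v_n\|_*\leq CN_n^{-(1\wedge4\alpha)}.
\end{equation}

Let $Z:=\phi(M_{n+1}x_1)F_{n+1}H_{n+1}$. It has period $2\pi/M_{n+1}$ in $x_1$, and $|Z|\leq C2^n$. The
factor $F_{n+1}H_{n+1}$ has period $2\pi/N_{n+1}^4$ and mean $1/2$, so the mean of $Z$ is
$\bar Z=\bar\phi/2+O(2^n/N_{n+1})$. For $j\in I_n$,
$$
U_jv_{n+1}=\frac2{\bar\phi}\,8^{-n}\,\tilde\chi_n\,g_jZ,\qquad g_j:=c_j\phi_n\eta=\chi_ng_j.
$$
We make four replacements in $\Theta_j(\tilde\chi_ng_jZ)$, each with an error of norm at most $C2^n/N_n$.
\begin{itemize}
\item Replace $\tilde\chi_n$ by $\chi_n$, which is absorbed by $g_j$.
\item Replace $Z$ by $\bar Z$. Indeed $Z-\bar Z=\p_1Y$ with $|Y|\leq C2^n/M_{n+1}$, and
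$\Theta_j(g_j\p_1Y)=\p_1\Theta_j(g_jY)-\Theta_j(Y\p_1g_j)$ has norm at most $C2^n\lambda_j/M_{n+1}$.
\item Replace $\bar Z$ by $\bar\phi/2$.
\item Replace $\Theta_jg_j$ by $g_j$. Since $\Theta_jc_j=c_j$, the error is a commutator of norm at most
$C\lambda_j^{-1}\|\nabla(\phi_n\eta)\|_*\leq C/N_n$.
\end{itemize}
Thus $\|\Theta_j(U_jv_{n+1})-8^{-n}g_j\|_*\leq C4^{-n}/N_n$. Moreover, $v_{n+1}(0)=0$, so integration by
parts in time gives
$$
\Gamma|D|^\alpha\Theta_j(U_jv_{n+1})=\Theta_j(U_jv_{n+1})-\Gamma\Theta_j(U_j\p_tv_{n+1}).
$$
The last term has norm at most $C4^{-n}N_n^{-4\alpha}$. Since $\sum_{j\in I_n}8^{-n}g_j=v_n$, summing over
$j$ proves \eqref{App}.

(Step 4: an exact solution.) By \eqref{App} and telescoping, the limit
$w_n:=\lim_{l\to\infty}T_n\cdots T_{l-1}v_l$ exists, and
$$
w_n=T_nw_{n+1},\qquad\|w_n-v_n\|_*\leq\sum_{l\geq n}C^l2^{l^2}N_l^{-(1\wedge4\alpha)}\leq C4^{-n}.
$$
So $w:=\sum_nw_n$ converges, and $w(0)=0$. As $v_n(1,0)=2^{-n}$, we have $w(1,0)>0$ if $n_0$ is large.

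The function $w_l=T_lw_{l+1}$ has spectrum in $\{N_l^4/2\leq|\xi|\leq N_l^8\}$. Let $j\in I_n$. By
\eqref{U}, the spectrum of $U_jw_l$ lies outside $\{|\xi|\leq N_n^8\}$ both for $l\leq n$ and for
$l\geq n+2$. Hence $\Theta_j(U_jw)=\Theta_j(U_jw_{n+1})$, that is, $w_n=T_nw$. Testing this identity,
summing over $n$ and using \eqref{La}, we obtain
\begin{equation}\label{Adj}
\int_{\mR^d}w(t)g\,\dif x=\int_{\mR^d}w(0)g\,\dif x+\int_0^t\!\!\int_{\mR^d}w(s)\cL^ag\,\dif x\,\dif s,
\qquad g\in\cS.
\end{equation}

(Step 5: proof of (ii) and (iii).) Let $u\in C^1([0,1];\cS)$ with $u(0)=0$. Differentiating
$\int u(t)w(1-t)\dif x$ and using \eqref{Adj} and $w(0)=0$, we get
$$
\int_0^1\!\!\int_{\mR^d}(\p_tu-\cL^au)(t,x)\,w(1-t,x)\,\dif x\,\dif t=0.
$$
By (i) and $\|w\|_*<\infty$, this extends to all $u\in\mX^\alpha$ with $u(0)=0$, whatever $p$ and $q$ are.
Any $f\in C_c^\infty$ that is not orthogonal to $w(1-t,x)$ therefore proves (ii).

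For (iii), let $g_0\in\cS$ be a probability density with spectrum in the unit ball, and put
$\bar w(t):=e^{-(1+t)|D|^\alpha}g_0$. By \eqref{U}, $\Theta_j(U_j\bar w)=0$ for all $j$, so $\bar w$ also
satisfies \eqref{Adj}. The classical lower bound for the stable density gives
$\bar w(t,x)\geq c\jb{x}^{-d-\alpha}$ for $t\in[0,1]$. Also $\int w(t)\dif x=0$, since each $w_n$ has
spectrum away from the origin. So for small $s>0$, the functions $\bar w$ and $\bar w+sw$ are two
continuous curves of probability densities that solve \eqref{Adj}. They agree at $t=0$ and differ at
$t=1$.

By the superposition principle \cite{RXZ}, every weakly continuous curve of probability measures solving
\eqref{Adj} is the curve of marginals of a solution to the martingale problem. Its growth assumptions
hold here because the jump kernel is nonnegative, even and bounded by $2\nu^{(\alpha)}$. This proves (iii).
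\end{proof}

\end{document}
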